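# Kibble-Zurek law for the half-filled Aubry-André chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the half-filled XX chain in a Harper transverse field (the Aubry-André model) when the field is ramped at rate $1/\tau$ from the localized into the extended phase. For every frequency of bounded type we prove that the density of defects lies between two constant multiples of $1/\hat\xi$, where $\hat\xi^2D(\hat\xi)=\tau$ and $D$ is an explicit series. The same series determines the critical density of states at the band center. The defect exponent is therefore $\kappa=1/(1+z)$ whenever the band-center dynamical exponent $z$ exists. For the golden mean the published numerical value of $z$ gives $\kappa\approx0.354$. Without numerical input we prove that the density is at least $c\tau^{-0.39}$, which excludes the earlier estimate $\kappa=0.45(5)$. We also show that the exponent can be made arbitrarily small by the choice of frequency.

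## I. Introduction

A system driven slowly through a critical point ends in an excited state. For a linear ramp of rate $1/\tau$ in one dimension, Kibble-Zurek theory predicts a density of defects $\tau^{-\kappa}$ with $\kappa=\nu/(1+\nu z)$ [1]. Exact treatments are available when the dynamics splits into independent modes, as in the homogeneous Ising chain [2]. The Aubry-André model [3] has no such splitting along the ramp. Moreover, at half filling it is gapless on both sides of its transition.

Roósz, Divakaran, Rieger and Iglói [4] studied this ramp numerically for the golden-mean frequency and found $\kappa=0.45(5)$. They took $\nu=z=1$ and proposed the modified relation $\kappa=\omega\nu/(1+\nu z)$, with a fitted exponent $\omega=0.90(2)$. Sinha, Rams and Dziarmaga [5] later considered a single particle at the band edge. Their numerics support the ordinary relation with $z\approx2.37$, and related models behave similarly [6].

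The static exponent $z$ is known numerically to depend on the frequency and on the filling [7,8]. For the golden mean at half filling, Cookmeyer, Motruk and Moore [8] obtain $z=1.8285$. This agrees with the scaling of the integrated density of states conjectured by Koch and Kocić [9]. To our knowledge the decay rate of the defect density has not been established for this model.

In this paper we determine the defect density of Ref. [4] up to constant factors. We use the chiral gauge [10], whose weak bonds were exploited for spectral questions in Ref. [11], and the commutator method of Kato and of Avron and Elgart [12]. As in subordinacy theory [13], the norm of a zero-energy solution converts lengths into energies. The lower bound builds on Kohn's observation [14] that a metal responds to a magnetic flux while an insulator does not.

Section II defines the model. Section III contains the static estimates. The main result is stated and proved in Sec. IV and discussed in Sec. V.

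## II. Model and observables

### A. Quasi-periodic XX chain

The Hamiltonian is

$$
{\cal H}=-\frac14\sum_n(\sigma^x_n\sigma^x_{n+1}+\sigma^y_n\sigma^y_{n+1})-\frac h2\sum_n\cos(\alpha n+x)\,\sigma_n^z,\qquad \alpha=2\pi\beta .\tag{1}
$$

We assume that $\beta$ is of *bounded type*, that is, ${\rm dist}(k\beta,\mathbb Z)\ge c/k$ for all $k\ge1$. Every quadratic irrational has this property. Throughout, $c$ and $C$ are positive constants depending only on $\beta$. We use the assumption in the following form.

**(S)** Any $n$ consecutive points of an orbit of the circle rotation by $\alpha$, or by $2\alpha$, are at mutual distance at least $c/n$.

Let $(U\psi)_n=\psi_{n+1}$ and $(W\psi)_n=e^{i(\alpha n+x)}\psi_n$. After a Jordan-Wigner transformation and the gauge change $U\to-U$, the one-particle Hamiltonian is one half of

$$
H(h)=H_0-h(W+W^*),\qquad H_0=U+U^* .\tag{2}
$$

We absorb the factor one half into the unit of time. The phase is extended for $|h|<1$ and localized for $|h|>1$. We write $R_y=(H-iy)^{-1}$ for the resolvent and $\Pi=1(H<0)$ for the Fermi projection.

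### B. Duality and chiral gauge

Quantities per site depend only on the relation $UW=e^{i\alpha}WU$ and on the trace per site,

$$
{\cal T}(U^aW^b)=\delta_{a0}\delta_{b0}.\tag{3}
$$

We denote the operator norm by $\|A\|$ and put $\|A\|_2^2={\cal T}(A^*A)$. The following substitutions preserve the relation and the trace, and hence both norms:

- the phase shift $A\mapsto A^\theta$, given by $W\to e^{i\theta}W$;
- the flux $A\mapsto A_\theta$, given by $U\to e^{i\theta}U$;
- the duality $\cal D$, given by $U\to-W$, $W\to-U^*$.

They satisfy

$$
H(1/s)=s^{-1}{\cal D}H(s),\qquad {\cal D}(A^\theta)=({\cal D}A)_{-\theta}.\tag{4}
$$

The pair $U$, $Z=WU^*$ obeys the same relation and trace formula as $U$, $W$. We may therefore represent $Z$ as multiplication by $e^{i\phi_n}$, with $\phi_n=\phi+n\alpha$. In this *chiral gauge*,

$$
H(h)=b_hU+U^*\bar b_h,\qquad b_h=1-hZ .\tag{5}
$$

Here ${\cal T}(A)=\langle A_{00}\rangle$, where brackets denote the mean over $\phi$. A function $F(\phi)$ acts as multiplication by $F(\phi_n)$, so $UFU^*=F(\cdot+\alpha)$. The trace of a function of $Z$ times a function of $U$ factorizes.

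Left and right multiplication by $H$ are commuting self-adjoint maps for the norm $\|\cdot\|_2$. We call them $E$ and $E'$. Functions of $(E,E')$ can be estimated pointwise in this norm. For smooth $f$ the usual perturbation formula reads

$$
\partial f(H)=\frac{f(E)-f(E')}{E-E'}\,\partial H .\tag{6}
$$

### C. Density of defects

The field is $h=-t/\tau$. It runs from $h_i$ to $h_f$, and the system starts in the half-filled ground state. The propagator obeys $\partial_{h'}V(h',h)=i\tau H(h')V(h',h)$. We define

$$
d(h,h')=\|V(h',h)\Pi(h)-\Pi(h')V(h',h)\|_2,\qquad P(\tau)=d(h_i,h_f)^2 .\tag{7}
$$

The function $d$ is symmetric and obeys the triangle inequality.

The quantity $P$ is twice the number of excited fermions per site. It is the thermodynamic limit of the excitation probability of Ref. [4]. Indeed, on finite chains, also with rational approximants of $\beta$, normalized traces of polynomials in $U,W$ converge to Eq. (3). The Dyson series extends this to $V$. The limiting density of states is even and, by Sec. III C, has no atom at zero. Hence $\Pi$ can be approximated by polynomials in $\|\cdot\|_2$ and corresponds to half filling.

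## III. Static properties at the band center

In this section $0\le s<1$ and $\xi=1/(1-s)$, unless stated otherwise.

### A. Small denominators

For a periodic function analytic in $|{\rm Im}\,\phi|\le1/(2\xi)$, put $|F|_\xi=\sup_{|t|\le1/(2\xi)}\langle|F(\cdot+it)|\rangle$.

**Lemma 1.** *If $\langle F\rangle=0$, the zero-mean solution of $\Gamma(\phi)-\Gamma(\phi+2\alpha)=F(\phi)$ obeys $\|\Gamma\|\le C\xi|F|_\xi$. The same holds for $\Gamma(\phi+\alpha)\pm\Gamma(\phi)=F(\phi)$.*

*Proof.* With $\zeta=e^{2ik\alpha}$ and $\rho=e^{-1/\xi}$, split the Fourier multiplier as

$$
\frac1{1-\zeta}=\sum_{j\ge0}\rho^j\zeta^j+\frac{(1-\rho)\zeta}{(1-\zeta)(1-\rho\zeta)} .
$$

The first part contributes $\sum_j\rho^jF(\phi+2j\alpha)$. By (S), any $\lceil\xi\rceil$ consecutive points are centers of disjoint discs of radius $c/\xi$. The mean-value inequality bounds the sum of $|F|$ over these points by $C\xi|F|_\xi$. Successive groups of points carry geometrically decreasing weights.

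The second part contributes at most

$$
C\xi^{-1}|F|_\xi\sum_{k\ne0}e^{-|k|/(2\xi)}\,|1-e^{2ik\alpha}|^{-2}.
$$

This is at most $C\xi|F|_\xi$, because (S) gives $\sum_{0<|k|\le n}|1-e^{2ik\alpha}|^{-2}\le Cn^2$. The last claim follows from $1-e^{2ik\alpha}=(1-e^{ik\alpha})(1+e^{ik\alpha})$. ∎

### B. Mapping to the homogeneous chain

Define

$$
p_\pm(\zeta)=-\sum_{k\ge1}\frac{\zeta^k}{k(e^{ik\alpha}\pm1)},\qquad m={\rm Re}\,p_+(sZ)+i\,{\rm Im}\,p_-(sZ).\tag{8}
$$

Then $\bar m(\phi)+m(\phi+\alpha)=\ln b_s(\phi)$. With $M=e^m$ this gives

$$
H(s)=M^*H_0M .\tag{9}
$$

We have $|Z^2/b_s^2|_\xi\le C\xi$, so Lemma 1 yields $|p_\pm''(\zeta)|\le C(1-|\zeta|)^{-2}$. Integration gives $|p_\pm'(\zeta)|\le C(1-|\zeta|)^{-1}$. For $\partial=\partial_s$ or $\partial_\phi$, and $G=\partial m$, it follows that

$$
\partial H=G^*H+HG,\qquad\|G\|\le C\xi,\qquad\|\partial_sG\|\le C\xi^2 .\tag{10}
$$

The weight $w=|M|^{-2}$ is the density of a zero-energy solution. To find its mean, let $u=e^{-p_+}$ and $q=e^{i\alpha}$. From $u(\zeta)u(q\zeta)=1/(1-\zeta)$ we get

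$$
(1-\zeta)u(\zeta)=(1-q\zeta)u(q^2\zeta).
$$

The Taylor coefficients therefore obey $u_k=u_{k-1}(1-q^{2k-1})/(1-q^{2k})$. Parseval's identity gives

$$
D(\xi):=\langle w\rangle=\sum_{k\ge0}\Big(1-\frac1\xi\Big)^{2k}\prod_{j=1}^k\frac{\sin^2[(2j-1)\pi\beta]}{\sin^2(2j\pi\beta)} .\tag{11}
$$

The same products occur in Krasovsky's formula for the slope of the Harper discriminant at rational frequency [15].

By Eqs. (10) and (11),

$$
0\le\frac{d\ln D}{d\ln\xi}\le C .\tag{12}
$$

To the length $\xi$ we associate the energy $\varepsilon(\xi)=1/[\xi D(\xi)]$. It decreases continuously from $1$ to $0$.

We also need an averaging identity. Let $G_0=G-\langle wG\rangle/D$. In the strip of Lemma 1 we have $|se^{\pm i\phi}|\le\sqrt s$. Hence the analytic continuations obey $|w(\phi+it)|\le Cw(\phi)$ and $|G|\le C\xi$. For $F=w-D$ or $F=wG_0$, Lemma 1 now gives

$$
F=\Gamma(\cdot-\alpha)-\Gamma(\cdot+\alpha)=H_0\Gamma U-U\Gamma H_0,\tag{13}
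$$

with $\|\Gamma\|\le C\xi D$ and $\|\Gamma\|\le C\xi^2D$, respectively. Telescoping the first case shows that, uniformly in $\phi$ and $n$,

$$
\Big|\sum_{j<n}w(\phi+2j\alpha)-nD\Big|\le C\xi D .\tag{14}
$$

### C. Green function

Let $M$, $w$ and $D$ belong to $s=1-1/\ell$. We consider $H(h)$ on a length scale $\lambda$ in two cases:

- **(a)** $h=s$ and $\lambda\ge\ell$;
- **(b)** $|h-1|\le2/\ell$ and $\lambda=\ell\ge4$.

Case (b) includes the critical point. Divide $\mathbb Z$ into blocks $I$ of length $\lceil\lambda\rceil$, and put

$$
[u]_\infty^2=\sum_I\max_I|u|^2,\qquad [u]_1^2=\sum_I\Big(\sum_I|u|\Big)^2 .
$$

**Lemma 2.** *In both cases let $|y|=1/(\lambda D)$. For every vector $\psi$ and bounded function $f(\phi)$,*

$$
[MR_y\psi]_\infty^2\le\frac{C\|\psi\|^2}{|y|},\qquad\|fMR_y\|_2^2\le\frac{C\langle|f|^2\rangle}{|y|}.\tag{15}
$$

*Proof.* Write $H(h)=M^*\tilde HM$, where $\tilde H=rU+U^*\bar r$ and $r=b_h/b_s$. We first show that

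$$
[u]_\infty^2\le C\Big(|y|\sum_nw_n|u_n|^2+[\tilde Hu]_1^2\Big).\tag{16}
$$

By Eq. (14) there is an integer $N\le C\lambda$ such that $N$ consecutive sites of either sublattice carry $w$-weight at least $c/|y|$.

Fix a site $n$. We claim that $\sum|\ln|r_j||\le C$ over the bonds of at least one of the intervals $[n-2N,n]$ and $[n,n+2N]$. In case (a) this is clear, since $r=1$. In case (b), the identity $|b_h|^2=(1-h)^2+4h\sin^2(\phi/2)$ gives

$$
|\ln|r(\phi)||\le C/\ell+C/(\ell\phi)^2\qquad(|\phi|\le\pi).
$$

By (S), at most one of the $4N$ bonds has its angle within $c/\ell$ of zero. Choose an interval without that bond. On it, (S) bounds the sum by $C$.

On this interval, iterate $r_ju_{j+1}+\bar r_{j-1}u_{j-1}=(\tilde Hu)_j$. All products of the $|r_j|^{\pm1}$ are bounded. Hence $|u_n|\le C(|u_j|+\sum|\tilde Hu|)$ for every site $j$ of the same parity as $n$, where the sum runs over the interval. Square this and average over $j$ with the weights $w_j$. Taking for $n$ the maximizing site of each block and summing proves Eq. (16).

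Equation (14) also gives $[\sqrt w\,\psi]_1^2\le C\|\psi\|^2/|y|$. Thus $\tilde Hu$ in Eq. (16) can be replaced by $F=(\tilde H-iyw)u$. Moreover,

$$
|y|\sum_n w_n|u_n|^2=\Big|{\rm Im}\sum_n\bar u_nF_n\Big|\le[u]_\infty[F]_1 .
$$

Therefore $[gF]_\infty\le C[F]_1$, where $g=(\tilde H-iyw)^{-1}=MR_yM^*$.

The choice $F=(M^*)^{-1}\psi$ proves the first bound. The choice $F=\delta_0$ gives $|g_{00}|\le C$. The second bound follows from $\|fMR_y\|_2^2=\langle|f|^2\,{\rm Im}\,g_{00}\rangle/y$. ∎

Taking $f=M^{-1}$ in case (b) gives

$$
\varepsilon(\ell)^2\,\|R_{\varepsilon(\ell)}\|_2^2\le C/\ell\qquad(|h-1|\le2/\ell).\tag{17}
$$

For $h=1-1/\xi$ we obtain

$$
\|R_y\|_2^2\le CD(\xi)/|y|\qquad\text{for all }y\ne0 .\tag{18}
$$

Here we use case (a) for $|y|\le\varepsilon(\xi)$. For $\varepsilon(\xi)\le|y|\le\varepsilon(4)$ we use case (b) and the monotonicity of $D$. For larger $|y|$ the bound is trivial.

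### D. Response to a change of parameters

The derivatives of $H(h)$ with respect to field, phase and flux all have the form $\partial H=(a_0+a_1Z)U+{\rm h.c.}$ In case (b) we have $|a_0|,|a_1|\le2$.

**Lemma 3.** *In case (b), with $|y|=\varepsilon(\ell)$,*

$$
\|\partial R_y\|\le C\ell/|y|,\qquad\|\partial R_y\|_2\le C\sqrt\ell/|y| .\tag{19}
$$

*Proof.* Write $a_0+a_1Z=a_0b_s+\gamma Z$. A real linear combination $G$ of $\partial_sm$ and $\partial_\phi m$ solves $\bar G(\phi)+G(\phi+\alpha)=\gamma Z/b_s$, and $\|G\|\le C\ell$. Direct substitution gives

$$
\partial H=G^*H+HG+M^*(vU+U^*\bar v)M,\qquad v=a_0+\gamma(h-s)Z^2/b_s^2 .
$$

Insert this in $\partial R_y=-R_y\,\partial H\,R_y$. Since $\|HR_y\|\le1$, the terms containing $G$ obey Eq. (19), by Eq. (17).

We have $|b_s|\ge c(\ell^{-1}+|\phi|)$. Thus $\langle|v|\rangle\le C$, and (S) gives $\sum_I|v|\le C\ell$ on every block. Lemma 2 then yields

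$$
\big\||v|^{1/2}MR_{\pm y}\big\|^2\le C\ell/|y|,\qquad\big\||v|^{1/2}MR_{\pm y}\big\|_2^2\le C/|y| .
$$

The same bounds hold with $v$ shifted by one site. Each remaining term is a product of two such factors, one of them adjoint, with a contraction between them. ∎

Let $\xi\ge4$ and $|h-1|\le2/\xi$. We introduce the smoothed Fermi projection

$$
\tilde\Pi=\frac12-\frac1\pi\arctan\frac H{\varepsilon(\xi)}=\frac12-\frac1{2\pi}\int_{\varepsilon(\xi)}^\infty(R_y+R_{-y})\,dy .
$$

It satisfies

$$
\|\tilde\Pi-\Pi\|_2\le C\xi^{-1/2},\qquad\|\partial\tilde\Pi\|_2\le C+C\int_4^\xi\sqrt\ell\,\frac{d\ell}\ell\le C\xi^{1/2}.\tag{20}
$$

The first bound follows from Eq. (17). For the second, substitute $y=\varepsilon(\ell)$ and use Eqs. (12) and (19).

At $h=s=1-1/\xi$, Eqs. (10) and (18) give $\|\partial_\phi R_y\|_2\le C\xi\sqrt{D/|y|}$. The integral of this over $|y|\le\varepsilon(\xi)$ is at most $C\sqrt\xi$. Together with Eq. (20), this gives $\|\Pi(s)^\theta-\Pi(s)\|_2\le C|\theta|\sqrt\xi$. By the duality (4),

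$$
\|\Pi(1/s)_\theta-\Pi(1/s)\|_2\le C|\theta|\sqrt\xi .\tag{21}
$$

This is the insensitivity of the insulator to a flux.

### E. States at the Fermi point

In the metal, a flux $\theta$ moves a density of order $\theta$ of states through the Fermi level.

**Lemma 4.** *Let $H=H(s)$ and $0<\theta\le1/\xi$. There is an operator $\Psi$ with $\|\Psi\|\le C$ and $\|\Psi\|_2^2=\theta/(6\pi)$ such that*

$$
\|1(H\notin[0,4\theta/D])\,\Psi\|_2+\|(1-\Pi_\theta)\Psi\|_2\le C\xi\theta\,\|\Psi\|_2 .\tag{22}
$$

*Proof.* Write $U=e^{ik}$. Let $\chi$ be the spectral projection onto $\pi/2-2\theta/3\le k\le\pi/2-\theta/3$, and put $\Psi=D^{-1/2}M^{-1}\chi$. Factorization of the trace gives $\|\Psi\|_2^2={\cal T}\chi=\theta/(6\pi)$. Since $\|H_0\chi\|\le2\theta$, Eq. (13) gives $\|\chi(w-D)\chi\|\le C\theta\xi D$. Hence $\|\Psi\|\le C$.

Put $y=\theta/D$ and $e=H_0\chi/D$. On the range of $\chi$, the spectrum of $e$ lies in $[cy,2y]$. By Eqs. (9) and (13),

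$$
\sqrt D\,(\Psi e-H\Psi)=M^*(w-D)e=HM^{-1}\Gamma Ue-M^*U\Gamma H_0e .
$$

Factorization gives $\|M^{-1}\Gamma Ue\|_2\le C\|\Gamma\|y\sqrt{D\theta}$. Case (a) of Lemma 2, with $\lambda=1/\theta$, gives $\|R_yM^*\|_2\le Cy^{-1/2}$. Also $\|H_0e\|\le C\theta y$. Therefore

$$
\|R_y(H\Psi-\Psi e)\|_2\le C\xi\theta\|\Psi\|_2 .
$$

Now use the joint spectral decomposition of left multiplication by $H$ and right multiplication by $e$. For $E\notin[0,4y]$ we have $|E-e|\ge c|E-iy|$. This bounds the first term of Eq. (22).

Repeat the argument for the mirror interval $\pi/2+[\theta/3,2\theta/3]$, where $e$ is negative, and then apply the flux $\theta$. The flux maps the mirror projection to $\chi$. We obtain $\|(1-\Pi_\theta)\Psi'\|_2\le C\xi\theta\|\Psi\|_2$ for $\Psi'=D^{-1/2}M_\theta^{-1}\chi$. Finally, $M_\theta(\phi)=M(\phi-\theta)$, so Eq. (10) gives $\|\Psi'-\Psi\|_2\le C\xi\theta\|\Psi\|_2$. ∎

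## IV. Adiabatic dynamics

Define the freeze-out length $\hat\xi$ by

$$
\hat\xi^{\,2}D(\hat\xi)=\tau ,\tag{23}
$$

with $D$ given by Eq. (11). Let $N(y)={\cal T}\,1(|H(1)|\le y)$ be the number of critical states per site within $y$ of the band center.

**Theorem.** *Let $\beta$ be of bounded type. For all sufficiently large $\tau$, and uniformly in $h_i\ge2$ and $|h_f|\le1/2$,*

$$
c/\hat\xi\le P(\tau)\le C/\hat\xi .\tag{24}
$$

*The upper bound holds for arbitrary $h_i$ and $h_f$. Furthermore,*

$$
c/\ell\le N(\varepsilon(\ell))\le C/\ell\qquad(\ell\ge4).\tag{25}
$$

*In particular, if $N(y)=y^{1/z+o(1)}$ as $y\to0$, then $P(\tau)=\tau^{-1/(1+z)+o(1)}$. For the golden mean, unconditionally, $P(\tau)\ge c\tau^{-0.39}$.*

Let $s=1-1/\xi$, and suppose that the adiabatic parameter $\eta=\xi^2D(\xi)/\tau$ is at most $1$. We show that $d$ is at most $C\eta^{3/4}\xi^{-1/2}$ outside the critical window $[s,1/s]$, and at least $c\eta^{1/2}\xi^{-1/2}$ across it. For small $\eta$, the rest of the ramp therefore cannot undo the excitation created in the window.

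### A. Ramp inside one phase

**Lemma 5.** *If $h,h'$ both lie in $[0,s]$, or both in $[1/s,\infty)$, then*

$$
d(h,h')\le C\eta^{3/4}\xi^{-1/2}.\tag{26}
$$

*The same holds for the mirror intervals of negative field.*

*Proof.* The right side equals $C\xi D^{3/4}\tau^{-3/4}$, which decreases by at least a factor two when $\xi$ is halved. By the triangle inequality it suffices to treat an interval of $s$ inside $[1-2/\xi,1-1/\xi]$, or its image under $s\mapsto1/s$. By Eq. (4) and the symmetry $W\to-W$, all cases reduce to

$$
\partial_sV=i\tau\mu^{-1}H(s)V,\qquad\mu=\pm1\ \text{ or }\ \pm s^3 .
$$

We must bound $d=\|\int V^*(\partial_s\Pi)V\,ds\|_2$. Below, $G=\partial_sm$.

*Derivatives of spectral functions.* Suppose that $f$ is smooth away from zero and that $|f(E)|+|Ef'(E)|\le Ce^{-t|E|/2}$. Then

$$
\frac{|f(E)-f(E')|}{|E-E'|}\max(|E|,|E'|)\le C\big(e^{-t|E|/2}+e^{-t|E'|/2}\big).
$$

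This is immediate if $|E-E'|\ge\frac12\max(|E|,|E'|)$. Otherwise it follows from the mean-value theorem. Since $\partial_sH=EG+E'G^*$, Eqs. (6) and (18) give

$$
\|f(H)\|_2\le C\sqrt{D/t},\qquad\|\partial_sf(H)\|_2\le C\xi\sqrt{D/t}.\tag{27}
$$

A jump of $f$ at zero is allowed in Eq. (6). To see this, cut $f$ off smoothly in $|E|\le\epsilon$. By the same estimates, $f(H)$ and the right side of Eq. (6) change by $O(\xi\sqrt{D\epsilon})$, uniformly in $s$, and we may let $\epsilon\to0$. This argument also applies to $\Pi$.

*Commutator equation.* We have $\partial_s\Pi=-(Y+Y^*)$, where $Y=\Omega^{-1}1(E>0>E')\,\partial_sH$ and $\Omega=E-E'$. Use the identity

$$
\frac1\Omega=\Omega\int_0^{1/y}te^{-t\Omega}dt+\frac{(1+\Omega/y)e^{-\Omega/y}}\Omega ,
$$

with $y=\delta\,\varepsilon(\xi)$ and $0<\delta\le1$. It gives $Y=[H,K]+Y_0$, where

$$
K=\int_0^{1/y}\big(B_1^+GB_0^--B_0^+G^*B_1^-\big)\,dt,\qquad B_j^\pm=1(\pm H>0)\,(t|H|)^je^{-t|H|}.
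$$

The $B_j^\pm$ are contractions and obey Eq. (27). With Eq. (10) we find

$$
\|K\|_2\le C\xi\sqrt{D/y},\qquad\|\partial_sK\|_2\le C\xi^2\sqrt{D/y}.
$$

Now

$$
V^*[H,K]V=\frac i\tau\big\{\partial_s(V^*\mu KV)-V^*\partial_s(\mu K)V\big\}.
$$

The interval has length at most $1/\xi$. The commutator therefore contributes at most $C\tau^{-1}\xi\sqrt{D/y}=C\eta\,\delta^{-1/2}\xi^{-1/2}$ to $d$.

*Remainder.* A constant has no matrix elements between energies of opposite sign, so we may replace $G$ by $G_0$ in $Y_0$. Pointwise comparison of multipliers then gives $\|Y_0\|_2\le Cy^2\|R_yG_0R_y\|_2$. By Eq. (13),

$$
G_0=M^*wG_0M=HM^{-1}\Gamma UM-M^*U\Gamma(M^*)^{-1}H .
$$

In each term one resolvent absorbs the factor $H$. The rest is estimated by Eq. (15) in case (a), which gives

$$
\|R_yG_0R_y\|_2\le C\|\Gamma\|\sqrt{D/y}\le C\xi^2D\sqrt{D/y}.
$$

Hence $\|Y_0\|_2\le C\delta^{3/2}\xi^{1/2}$.

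Altogether, $d\le C\xi^{-1/2}(\delta^{3/2}+\eta\delta^{-1/2})$. The choice $\delta=\eta^{1/2}$ proves the lemma. ∎

### B. Upper bound

Take $\xi=\hat\xi$, so that $\eta=1$. Since $\tilde\Pi$ commutes with $H$, we have $\partial_h(V^*\tilde\Pi V)=V^*(\partial_h\tilde\Pi)V$. Equation (20) then gives $d(h,h')\le C\hat\xi^{-1/2}$ for any two fields within $2/\hat\xi$ of $1$. The same holds near $-1$. Lemma 5 covers the remaining fields. The triangle inequality proves the upper bound in Eq. (24).

### C. Lower bound

**Lemma 6.** *If $\eta\le1$ and $\xi$ exceeds a constant depending only on $\beta$, then*

$$
d(s,1/s)\ge c\,\eta^{1/2}\xi^{-1/2}.\tag{28}
$$

*Proof.* Let $B$ be a large number, to be fixed at the end. Until then, constants do not depend on $B$. For $\xi\ge4B$ put

$$
\ell=\xi/B,\qquad y=\varepsilon(\ell),\qquad\theta=1/(\tau y).
$$

By Eq. (12),

$$
\eta B^{-C}\le\xi\theta\le1/B .\tag{29}
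$$

We first show that the flux $\theta$ hardly affects the passage of low-energy states through the window $s\le h\le1/s$. The contraction $Q=-iyR_y$ serves as a low-energy filter. By Lemma 3, throughout the window,

$$
\|\partial_hQ\|\le C\ell,\qquad\|Q_\theta-Q\|\le C\ell\theta .
$$

For $J=Q_\theta Q$, the resolvent identity gives $H_\theta J-JH=iy(Q_\theta-Q)$. Hence, with $V=V(h,s)$,

$$
\|\partial_h(V_\theta^*JV)\|\le C\ell+C\tau y\ell\theta\le C\ell .
$$

The window has length at most $3/\xi$. From now on let $V=V(1/s,s)$. Integration gives

$$
\|J(1/s)V-V_\theta J(s)\|\le C/B .
$$

The same estimate holds with $J$ replaced by $Q^2$ and $V_\theta$ by $V$. Also $\|J-Q^2\|\le C/B$. Subtracting, we obtain

$$
\|(V_\theta-V)Q(s)^2\|\le C/B .
$$

Take $\Psi$ from Lemma 4. We have $|1-Q|\le\min(1,|H|/y)$ and $y\ge\varepsilon(\xi)$, so Eq. (22) gives

$$
\|(1-Q(s))\Psi\|_2\le C\xi\theta\|\Psi\|_2 .\tag{30}
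$$

It follows that

$$
\|(V_\theta-V)\Psi\|_2\le CB^{-1}\|\Psi\|_2 .\tag{31}
$$

At $h=s$ the states $\Psi$ are almost empty without the flux and almost full with it. We now transport this statement to $h=1/s$. Let $\Pi'=\Pi(1/s)$ and $d=d(s,1/s)$. The flux preserves $\|\cdot\|_2$, so the ramp with flux has the same value of $d$. By Eqs. (7) and (22),

$$
\|\Pi'V\Psi\|_2+\|(1-\Pi'_\theta)V_\theta\Psi\|_2\le Cd+CB^{-1}\|\Psi\|_2 .
$$

By Eqs. (21) and (29),

$$
\|(\Pi'_\theta-\Pi')V\Psi\|_2\le C\theta\sqrt\xi\le CB^{-1/2}\|\Psi\|_2 .
$$

Apply the decomposition $1=\Pi'+(\Pi'_\theta-\Pi')+(1-\Pi'_\theta)$ to $V\Psi$, and use Eq. (31) in the last term. The result is

$$
\|\Psi\|_2\le Cd+CB^{-1/2}\|\Psi\|_2 .
$$

Fix $B$ so that $CB^{-1/2}\le1/2$. Then $d\ge c\sqrt\theta$, and Eq. (29) gives Eq. (28). ∎

Lemmas 5 and 6 and the triangle inequality yield

$$
\sqrt{P(\tau)}\ge\big(c\eta^{1/2}-C\eta^{3/4}\big)\,\xi^{-1/2}.
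$$

Choose $\xi$ so that $\eta$ is a small constant for which the bracket is positive. For large $\tau$ this $\xi$ is large enough for Lemma 6, and $\xi\le\hat\xi$. This proves the lower bound in Eq. (24).

### D. Relation to the dynamical exponent

The upper bound in Eq. (25) follows from Eq. (17). For the lower bound, take $\xi=B\ell$, $\theta=1/(B\xi)$ and $y=\varepsilon(\ell)$, with $Q$ and $\Psi$ as above. Lemma 3 gives $\|Q(1)-Q(s)\|\le C/B$. Together with Eq. (30), this shows that $\|(1-Q(1))\Psi\|_2\le\frac12\|\Psi\|_2$ for a large constant $B$.

At energies $|E|>y$ we have $|1-Q|^2\ge1/2$. Hence

$$
\tfrac12\|\Psi\|_2^2\le\|1(|H(1)|\le y)\Psi\|_2^2\le CN(y),
$$

which proves Eq. (25).

If $N(y)=y^{1/z+o(1)}$, then $\varepsilon(\ell)=\ell^{-z+o(1)}$. Equation (23) becomes $\tau=\hat\xi^{\,1+z+o(1)}$, so

$$
\kappa=\frac1{1+z}.\tag{32}
$$

### E. Golden and metallic means

It remains to bound $D$ from below. Let $\beta=(\sqrt{a^2+4}-a)/2$ with $a$ a positive odd integer. The golden mean is $a=1$. With $\varphi=\phi-\alpha/2$, Eq. (8) gives

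$$
\ln w=\sum_{k\ge1}s^kc_k\cos k\varphi,\qquad c_k=\frac1{k\cos\pi k\beta}.
$$

For any probability density $\rho$, Jensen's inequality gives

$$
\ln D\ge\langle\rho\ln w\rangle-\langle\rho\ln\rho\rangle .\tag{33}
$$

We choose $\rho$ so as to pick out the resonant harmonics.

Let $F_0=0$, $F_1=1$ and $F_{j+1}=aF_j+F_{j-1}$. Put $\Lambda=\beta^{-3}\ge2+\sqrt5$. The numbers

$$
k_j=\frac{F_{3j}}2=\frac{\Lambda^j-(-\Lambda)^{-j}}{2\sqrt{a^2+4}}
$$

are integers with $k_{j+1}\ge4k_j$. They satisfy $k_j\beta=\frac12F_{3j-1}-\frac12(-\Lambda)^{-j}$, and $F_{3j-1}$ is odd. Thus

$$
|c_{k_j}|=c_*+O(\Lambda^{-2j}),\qquad c_*=\frac{4\sqrt{a^2+4}}\pi .
$$

Take $\xi=\Lambda^n$ and the Riesz product

$$
\rho=\prod_{j=1}^n\big[1+{\rm sgn}(c_{k_j})\cos k_j\varphi\big].
$$

The sums $k=\sum_l t_lk_l$ with $t_l\in\{0,\pm1\}$ are all distinct, so $\langle\rho\rangle=1$. If $k$ is such a sum with $r$ nonzero terms, then $|\langle\rho\cos k\varphi\rangle|=2^{-r}$. All other Fourier coefficients vanish.

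Each factor of $\rho$ has mean $3/2$ with respect to $\rho$. Jensen's inequality gives $\langle\rho\ln\rho\rangle\le n\ln\frac32$. We sort the contributions to $\langle\rho\ln w\rangle$ by $r$.

*Terms with $r=1$.* Since $s^{k_j}=1-O(\Lambda^{j-n})$, these contribute $nc_*/2+O(1)$.

*Terms with $r$ even.* Here $k\beta$ is within $1/[2(\Lambda-1)]<0.16$ of an integer, so $|c_k|\le C/k$. The weights $2^{-r}$ of all $k>0$ with largest index $j$ add up to $2^{j-2}$. The total is at most $C\sum_j(2/\Lambda)^j=O(1)$.

*Terms with $r\ge3$ odd.* Let $i$ and $j$ be the smallest and largest index, so that $t_j=1$. Then

$$
|c_k|=c_*\Lambda^{i-j}\,\frac{1+O(\Lambda^{-2i})}{(1+X)(1+X')},\qquad X=\sum_{l<j}t_l\Lambda^{l-j},\quad X'=t_i\sum_{l>i}t_l(-\Lambda)^{i-l}.
$$

Fix the set of indices and vary the signs. Both $X$ and $X'$ are then symmetrically distributed, and both are bounded by $X_*=1/(1+\sqrt5)$. By the arithmetic-geometric mean inequality, the average of $1/[(1+X)(1+X')]$ is at most

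$$
\frac{1+X_*^2}{(1-X_*^2)^2}<1.34 .
$$

For given $i$ and $j$ the weights add up to $2^{j-i-3}$. These terms therefore contribute in absolute value at most

$$
n\,\frac{c_*}2\,\frac{1.34}{\Lambda(\Lambda-2)}+O(1)\le0.071\,nc_*+O(1).
$$

Inserting the three contributions in Eq. (33), and using the monotonicity of $D$, we find

$$
D(\xi)\ge c\,\xi^{\gamma_a},\qquad\gamma_a=\frac{0.429\,c_*-\ln(3/2)}{\ln\Lambda}.\tag{34}
$$

Equations (23) and (24) now give $P(\tau)\ge c\tau^{-1/(2+\gamma_a)}$. For the golden mean, $c_*=2.8470\ldots$ and $\ln\Lambda=1.4436\ldots$. Hence $\gamma_1>0.565$ and $1/(2+\gamma_1)<0.39$. This completes the proof of the theorem. ∎

## V. Discussion

A slow passage through the Aubry-André transition leaves of the order of one defect per freeze-out length. This is the ordinary Kibble-Zurek law with $\nu=1$, provided that the energy scale is taken from the critical spectrum at the Fermi level. The additional exponent $\omega$ of Ref. [4] is not needed. It is the assumption $z=1$ that fails.

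For the golden mean, the bound $P\ge c\tau^{-0.39}$ excludes the whole range $0.45(5)$ as an asymptotic exponent. The value $z=1.8285$ of Refs. [8,9] gives $\kappa=0.3535$. We have not proved the existence or the value of $z$, so this last number relies on those works. The bounds (24) hold without any assumption of a power law. They also allow a bounded log-periodic prefactor of the kind observed in Ref. [4].

The decay depends on the frequency. By Eq. (12), $P\le C\tau^{-c}$ for every $\beta$ of bounded type. However, $\gamma_a$ in Eq. (34) grows like $a/\ln a$, so the decay exponent tends to zero along the odd metallic means. This proves, for the defect density, the frequency dependence anticipated in Ref. [4].

For a ramp through both critical points we have proved only the upper bound. A matching lower bound requires control of the interference between the two crossings and remains open.

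## References

[1] T. W. B. Kibble, J. Phys. A **9**, 1387 (1976); W. H. Zurek, Nature **317**, 505 (1985); A. Polkovnikov, Phys. Rev. B **72**, 161201(R) (2005).

[2] J. Dziarmaga, Phys. Rev. Lett. **95**, 245701 (2005).

[3] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

[4] G. Roósz, U. Divakaran, H. Rieger and F. Iglói, Phys. Rev. B **90**, 184202 (2014), arXiv:1407.7829.

[5] A. Sinha, M. M. Rams and J. Dziarmaga, Phys. Rev. B **99**, 094203 (2019).

[6] X. Bu, L.-J. Zhai and S. Yin, arXiv:2301.00155.

[7] A. Szabó and U. Schneider, arXiv:1803.09756.

[8] T. Cookmeyer, J. Motruk and J. E. Moore, arXiv:2001.04954.

[9] H. Koch and S. Kocić, Nonlinearity **33**, 4381 (2020).

[10] M. Kohmoto and Y. Hatsugai, Phys. Rev. B **41**, 9527 (1990); V. A. Mandelshtam and S. Ya. Zhitomirskaya, Commun. Math. Phys. **139**, 589 (1991); P. B. Wiegmann and A. V. Zabrodin, Nucl. Phys. B **422**, 495 (1994).

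[11] S. Becker, S. Jitomirskaya and I. Krasovsky, arXiv:1909.04429.

[12] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950); J. E. Avron and A. Elgart, Commun. Math. Phys. **203**, 445 (1999).

[13] S. Jitomirskaya and Y. Last, Acta Math. **183**, 171 (1999).

[14] W. Kohn, Phys. Rev. **133**, A171 (1964).

[15] I. V. Krasovsky, arXiv:math-ph/9909021.
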